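\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cL{\mathcal L}
\def\fM{\mathfrak M}
\def\e{\mathbf e}
\def\cond{\operatorname{cond}}
\def\mand{\qquad\text{and}\qquad}

\begin{document}

\title[Level $1/2$ for sparse multiplicative sets of moduli]
{A Bombieri--Vinogradov theorem of level $1/2$ for sparse multiplicative sets of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate bilinear sums in arithmetic progressions, on average over sparse sets of moduli which are generated multiplicatively by small integers. The admissible range depends only on the size and the number of the moduli. For $k$th powers of smooth numbers with $k\ge 4$ it is the full range that would follow from the large sieve conjecture of L.~Zhao (2004). We deduce an unconditional Bombieri--Vinogradov theorem of level $1/2$ for the cubes, fourth powers and fifth powers of a positive proportion of the integers, and also for $(\log x)^{5/4}$-smooth moduli. For these powers the previous level was $9/20$, due to R.~C.~Baker (2012). In particular, for $k\le 5$ there are infinitely many primes $p$ such that $p-1$ is divisible by a $k$th power exceeding $p^{1/2-\varepsilon}$.
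\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General set-up}
Let $\Lambda$ be the von Mangoldt function, let $\cL=\log x$, and for coprime $a$ and $q$ put
$$
E(x,q,a)=\sum_{\substack{n\le x\\ n\equiv a \bmod q}}\Lambda(n)-\frac{x}{\varphi(q)}.
$$
Given a set of moduli $\cS\subseteq[1,R]$, one would like to know that
\begin{equation}\label{eq:BV}
\sum_{q\in\cS}q\max_{\gcd(a,q)=1}|E(x,q,a)|\ll \frac{x\,\#\cS}{\cL^{A}}
\qquad\text{for every fixed } A>0 .
\end{equation}
A family of moduli has \emph{level} $\Theta$ if~\eqref{eq:BV} holds with $R=x^\vartheta$ for every fixed $\vartheta<\Theta$. The Generalised Riemann Hypothesis gives level $1/2$ for every family. The Bombieri--Vinogradov theorem gives this level for the family of all moduli, but it carries no information about a set with $R^{1-\varepsilon}$ elements.

The model case is that of the powers $j^k$ with $j\le Q$, and the usual approach is through the large sieve. Write $\e(z)=\exp(2\pi i z)$ and let $\Delta_k(N,Q)$ be the least number such that
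$$
\sum_{j\le Q}\ \sum_{\substack{b=1\\ \gcd(b,j)=1}}^{j^k}\Bigl|\sum_{n\le N}a_n\e(bn/j^k)\Bigr|^2\le \Delta_k(N,Q)\sum_{n\le N}|a_n|^2
$$
for all complex $a_n$. The conjecture of Zhao~\cite{Zhao} is that
\begin{equation}\label{eq:Zhao}
\Delta_k(N,Q)\le (Q^{k+1}+N)(QN)^{o(1)} .
\end{equation}
It is open for every $k\ge2$.

In this paper we prove, for smooth $j$, the estimates for bilinear sums and for primes which one hopes to derive from~\eqref{eq:Zhao}. We do not prove~\eqref{eq:Zhao} itself. Our argument needs no information about the clusters of the fractions $b/j^k$, and it applies to any set of moduli generated by small pairwise coprime integers.

\subsection{Previous results}
For the values of a polynomial, Elliott~\cite{Ell} obtained the level $1/4$, Mikawa and Peneva~\cite{MiPe} obtained $8/19$, and Baker~\cite{Bak1} obtained $9/20$. For squares, Baier and Zhao~\cite{BaZh1} reached $4/9$ and Baker~\cite{Bak3} reached $1/2$, using the large sieve of~\cite{BaZh2}. The problem of reaching $1/2$ in higher degree is stated in~\cite{Bak3}. As far as we know, $9/20$ has remained the best level for $k$th powers for each $k\ge3$, also when $j$ is restricted to be smooth.

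Baker, Munsch and Shparlinski~\cite{BMS} bound the large sieve constant of a sparse sequence in terms of its additive energy. For the moduli $\lfloor j^\alpha\rfloor$ with $1<\alpha<9/4$ this leads to levels strictly between $9/20$ and $1/2$. Since then, Baier and Lynch~\cite{BaLy} have shown that
$$
\Delta_k(N,Q)\le Q^{1+o(1)}N\,(Q^k/N)^{2/(k(k+1))},\qquad Q^k\le N\le Q^{2k},
$$
and Baier, Corrigan, Lynch and Zhao~\cite{BCLZ} have proved the bound $\Delta_2(Q^3,Q)\le Q^{3+2/5+o(1)}$. The last paper also surveys the other known estimates.

Matom\"aki~\cite{Mat} showed that $p-1$ has a square divisor exceeding $p^{1/2-\varepsilon}$ for infinitely many primes $p$, and Merikoski~\cite{Mer} raised the exponent to $1/2+1/2000$ by using squares of smooth numbers. The corresponding question for higher powers is one of the motivations of~\cite{BMS}. For it, lower bound sieve methods for individual moduli give exponents which fall short of $1/2$, such as the exponent $0.4736$ of Harman~\cite{Har}.

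\subsection{New results}
We call a set $\cG$ of positive integers \emph{$y$-generated} if it consists of all products of elements of some set of pairwise coprime integers in $[2,y]$. Repeated factors and the empty product are allowed. We write
$$
\cG(z)=\cG\cap[1,z].
$$
Recall that an integer is \emph{$y$-smooth} if it has no prime factor exceeding $y$. The $k$th powers of the $y$-smooth integers form a $y^k$-generated set.

Characters of small conductor cannot be controlled for arbitrary coefficients. We therefore remove them, as in Drappeau~\cite{Dra}, and for a finitely supported sequence $\gamma$ we put
$$
E_C(\gamma;q,a)=\frac1{\varphi(q)}\sum_{\substack{\chi \bmod q\\ \cond\chi>C}}\overline\chi(a)\sum_n\gamma(n)\chi(n).
$$
This is the sum of $\gamma(n)$ over $n\equiv a\pmod q$, less the contribution of the characters of conductor at most $C$. As usual, $\alpha*\beta$ is the Dirichlet convolution.

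\begin{theorem}\label{thm:bil}
Let $0<\varepsilon\le 1/100$ be fixed, and put $\delta=\varepsilon^2/1000$ and $C=x^{\varepsilon/100}$. Let $\cS=\cG(R)$, where $\cG$ is $x^\delta$-generated and $\#\cS\ge x^\varepsilon$. Suppose that $M,N\le x$ satisfy
\begin{equation}\label{eq:range}
MN\ge x^\varepsilon R^2\mand \min\{M,N\}\ge x^\varepsilon\max\Bigl\{R^{3/4},\frac{R}{\#\cS}\Bigr\}.
\end{equation}
Then for all sequences $\alpha$ and $\beta$ which are bounded by $1$ and supported on $[1,M]$ and $[1,N]$ respectively, we have
$$
\sum_{q\in\cS}q\max_{\gcd(a,q)=1}|E_C(\alpha*\beta;q,a)|\ll x^{-\delta}MN\,\#\cS .
$$
\end{theorem}

The quantity $R/\#\cS$ in~\eqref{eq:range} is best possible, see Section~\ref{sec:comm}. Hence the second condition is optimal whenever $\#\cS\le R^{1/4}$, and in particular for $k$th powers with any $k\ge4$.

\subsection{Comparison with previous results}
Consider the moduli $j^k\le R=Q^k$. By the Cauchy inequality, the conjecture~\eqref{eq:Zhao} would bound the contribution of the primitive characters to the sum in Theorem~\ref{thm:bil} by
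$$
x^{o(1)}(QR+M)^{1/2}(QR+N)^{1/2}(MN)^{1/2}.
$$
This saves a power of $x$ over $MNQ$ precisely when $MN/R^2$ and $\min\{M,N\}Q/R$ both exceed a power of $x$. For $k\ge4$ these are the conditions~\eqref{eq:range}. Thus for smooth $j$ we obtain the whole conjectural range, although with a smaller saving.

To treat the primes at level $1/2$ one has to take $M$ as large as $x^{3/5}$, which is about $Q^{6k/5}$. For $k\ge3$ the known bounds on $\Delta_k(M,Q)$ lose a power of $Q$ at this length, and any such loss rules out level $1/2$ in the above argument. For $k=5$ the length is the critical one, $Q^{k+1}$.

We use instead the fact that the integers $m$ with $mn\equiv a\pmod q$ for some $n\le N$ form a sparse but well distributed set. Take a function supported on this set. Its Fourier mass near the fractions with one given denominator satisfies a bound which just fails to be useful. The main point (Lemma~\ref{lem:arcs}) is that the \emph{same} bound holds for all the denominators $dv$ with $v\le V$ taken together. Hence most of these denominators carry much less mass.

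Correlations of modular inverses have long been used to bound bilinear sums, see Friedlander and Iwaniec~\cite{FrIw}. The idea of a large sieve relative to a majorant comes from the work of Ramar\'e and Ruzsa~\cite{RaRu} and of Green and Tao~\cite{GrTa} on sifted sequences.

\subsection{Applications to primes in progressions with sparse moduli}
Theorem~\ref{thm:bil} gives level $1/2$ as soon as there are about $R^{1/5}$ moduli.

\begin{theorem}\label{thm:BV}
For any fixed $\varepsilon>0$ there is $\delta>0$ with the following property. Let $\cS=\cG(R)$, where $\cG$ is $x^\delta$-generated and
\begin{equation}\label{eq:size}
R\le x^{1/2-\varepsilon},\qquad \#\cS\ge x^\varepsilon\max\{1,Rx^{-2/5}\}.
\end{equation}
Suppose also that
\begin{equation}\label{eq:div}
\#\{q\in\cS:~r\mid q\}\le r^{-\varepsilon}\cL^{1/\varepsilon}\,\#\cS,\qquad r=1,2,\ldots.
\end{equation}
Then~\eqref{eq:BV} holds, with an implied constant depending only on $\varepsilon$ and $A$.
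\end{theorem}

The condition~\eqref{eq:div} is used only for the characters of small conductor. To state the result for powers, we define
$$
\Phi(k)=\begin{cases}1/2,& k\le5,\\ 2k/(5k-5),& k\ge6.\end{cases}
$$

\begin{cor}\label{cor:powers}
For any fixed integer $k\ge2$ and $0<\vartheta<\Phi(k)$ there is $\eta>0$ such that, with $Q=x^{\vartheta/k}$ and any fixed $A>0$,
$$
\sum_{\substack{j\le Q\\ j\text{ is $Q^\eta$-smooth}}}j^k\max_{\gcd(a,j)=1}|E(x,j^k,a)|\ll \frac{xQ}{\cL^A}.
$$
\end{cor}

The sum runs over a positive proportion of the integers $j\le Q$. For $k=3,4,5$ the level is the one given by the Generalised Riemann Hypothesis, and $\Phi(k)>9/20$ for all $k\le8$. We stress that the level $9/20$ of~\cite{Bak1} holds without any restriction on $j$.

\begin{cor}\label{cor:shifted}
Let $k\ge2$ and $0<\vartheta<\Phi(k)$. For a set of integers $j$ of positive lower density, every reduced residue class modulo $q=j^k$ contains a prime $p\le q^{1/\vartheta}$. In particular, there are infinitely many primes $p$ such that $p-1$ is divisible by a $k$th power which is at least $p^\vartheta$.
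\end{cor}

Theorem~\ref{thm:BV} also covers very smooth moduli.

\begin{cor}\label{cor:smooth}
Let $K\ge5/4$ and $0<\vartheta<1/2$ be fixed. Then~\eqref{eq:BV} holds for the set $\cS$ of all $\cL^K$-smooth integers up to $x^\vartheta$.
\end{cor}

\section{Preparations}

\subsection{Notation and conventions}
The parameter $x$ is always large. Constants implied by $O$ and $\ll$ may depend on the parameters which are declared fixed, but not on $\cG$. An inequality $U\le x^{o(1)}W$ means that $U\ll x^{\eta}W$ for each fixed $\eta>0$. The distance from $\xi$ to $\Z$ is $\langle\xi\rangle$, and $\overline m$ is the inverse of $m$ to the relevant modulus. We often use the bound $\tau(n)\le x^{o(1)}$ for the divisor function, valid for $n\le x^{O(1)}$, and the inequality
\begin{equation}\label{eq:gcd}
\sum_{1\le h\le H}\gcd(h,q)\le H\tau(q).
\end{equation}

A function $f$ on $\Z$ with period $q$ is expanded as
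$$
f(m)=\sum_{\theta\in q^{-1}\Z/\Z}\widehat f(\theta)\e(m\theta),
$$
and we put $\widehat f(\theta)=0$ for all other $\theta\in\R/\Z$. We fix an even Schwartz function $w\ge0$ on $\R$ such that $w\ge1$ on $[-1,1]$ and its Fourier transform $\widehat w$ is supported in $[-1,1]$.

\subsection{Counting the moduli}
Let $\cG$ be $y$-generated and write $G(z)=\#\cG(z)$. Since the generators are pairwise coprime, $\cG$ is closed under greatest common divisors, and $s/r\in\cG$ whenever $r,s\in\cG$ and $r\mid s$. The divisor bound shows that for $e\in\cG$ and $z\le x$,
\begin{equation}\label{eq:conv}
\sum_{\substack{d\in\cG\\ e\mid d}}G(z/d)=\#\{(d_1,d_2)\in\cG^2:~d_1d_2\le z/e\}\le x^{o(1)}G(z/e).
\end{equation}
The growth of $G$ is automatically regular.

\begin{lemma}\label{lem:growth}
Let $\delta>0$ be fixed, let $\cG$ be $x^\delta$-generated, and let $2\le R\le x$. If $G(R)=R^\kappa$, then $G(z)\le x^{3\delta}z^\kappa$ for $1\le z\le R$.
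\end{lemma}

\begin{proof}
Put $y=x^\delta$, and let $z_1,z_2\ge1$ with $z_1z_2\le R$. Write $r\in\cG(z_1z_2)$ as a product of generators and take the longest initial product $r_1\le z_1$. Then $r=r_1gr_2$, where $g$ is $1$ or a generator and $r_2\in\cG(z_2)$. Hence $G(z_1z_2)\le yG(z_1)G(z_2)$. The divisor bound gives $G(z_1)G(z_2)\le yG(z_1z_2)$.

Thus the function $\phi(t)=\log G(R^t)-t\log G(R)$ on $[0,1]$ satisfies $\phi(1)=0$ and
$$
|\phi(s+t)-\phi(s)-\phi(t)|\le\log y,\qquad s+t\le 1 .
$$
Let $B=\sup|\phi|$. Taking $s=t$ gives $|\phi(t)|\le(B+\log y)/2$ for $t\le1/2$. Taking $s=1-t$ then gives $|\phi(t)|\le (B+3\log y)/2$ for $t>1/2$. Therefore $B\le3\log y$.
\end{proof}

\subsection{Complete exponential sums}
We need a bound of Weil type for
$$
K(b,c,t;q)=\sum_{\substack{m \bmod q\\ \gcd(m(m+t),q)=1}}\e\Bigl(\frac{b\,\overline m-c\,\overline{(m+t)}}{q}\Bigr).
$$
Such bounds are standard. We give the proof because our moduli may be powerful and the dependence on $t$ matters.

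\begin{lemma}\label{lem:K}
For $q\le x$ we have
$$
|K(b,c,t;q)|\le x^{o(1)}q^{1/2}\gcd(b-c,bt,q)^{1/2}.
$$
\end{lemma}

\begin{proof}
By the Chinese remainder theorem it suffices to prove the bound when $q$ is a power of a prime $p$, with an absolute constant in place of $x^{o(1)}$. Let $g=\gcd(b-c,bt,q)$. We may assume that $q/g=p^n$ with $n\ge1$. Then $A=(b-c)/g$ and $B=bt/g$ are not both divisible by $p$. The substitution $z=\overline m$ gives $K(b,c,t;q)=gK_0$, where
$$
K_0=\sum_{\substack{z\bmod p^n\\ p\nmid z(1+tz)}}\e(\psi(z)/p^n),\qquad \psi(z)=\frac{Az+Bz^2}{1+tz}.
$$
We must show that $K_0\ll p^{n/2}$. We have
$$
\psi'(z)=\frac{\sigma(z)}{(1+tz)^2},\qquad \frac{\psi''(z)}2=\frac{B-At}{(1+tz)^3},
$$
where $\sigma(z)=A+2Bz+Btz^2$. If $n\ge2$, put $u=\lfloor n/2\rfloor$. Summing over the classes modulo $p^{n-u}$, we see that $K_0$ is unchanged when we impose the condition
\begin{equation}\label{eq:stat}
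\sigma(z)\equiv0\pmod{p^u}.
\end{equation}

Suppose first that $p\mid B(B-At)$. Then $p\nmid A$, and modulo $p$ the function $\psi$ is either $Az/(1+tz)$ or $Az$. It is injective and has no critical points. Hence $|K_0|\le2$ if $n=1$, and $K_0=0$ if $n\ge2$.

Now suppose that $p\nmid B(B-At)$. If $n=1$, then up to one term and a factor of modulus one, $K_0$ is a Gauss sum (when $p\mid t$) or a Kloosterman sum in the variable $1+tz$. So $K_0\ll p^{1/2}$ by the Weil bound. Let $n\ge2$. The identity
$$
\sigma(z)-\sigma(z')=B(z-z')\bigl(2(1+tz')+t(z-z')\bigr)
$$
shows that for odd $p$, two admissible solutions of~\eqref{eq:stat} which agree modulo $p$ agree modulo $p^u$. For $p=2$, two solutions which agree modulo $4$ agree modulo $2^{u-1}$. So the solutions lie in at most four classes modulo $p^u$. This is enough if $n$ is even or $p=2$. In the remaining case $n=2u+1\le 3u$, and on such a class
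$$
\psi(z+p^uh)\equiv\psi(z)+p^{2u}\Bigl(\frac{\psi'(z)}{p^u}h+\frac{\psi''(z)}2h^2\Bigr)\pmod{p^n}.
$$
The sum over $h$ modulo $p^{u+1}$ has absolute value $p^{u+1/2}$, as required.
\end{proof}

\subsection{A large sieve inequality on a set of modular inverses}
Let $\gcd(a,q)=1$ and $|\beta(n)|\le1$. We consider the function
\begin{equation}\label{eq:f}
f(m)=\frac qN\sum_{\substack{n\le N\\ mn\equiv a\bmod q}}\beta(n),
\end{equation}
which has period $q$. Put $D=q/N$ and
$$
\rho(m)=\sum_{0<|h|\le D}\widehat w(h/D)\,\e(ah\overline m/q)\qquad\text{if }\gcd(m,q)=1,
$$
with $\rho(m)=0$ otherwise. The function $\rho$ is real. Bounding $|\beta(n)|$ by $w(n/N)$ and applying Poisson summation, we get
\begin{equation}\label{eq:major}
|f(m)|\le \nu(m),\qquad\text{where}\quad \nu(m)=\widehat w(0)+\rho(m).
\end{equation}
We first show that $\rho$ has small Fourier coefficients on most short progressions. For positive integers $d$ and $L$, let
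$$
P(m,\xi)=\frac1L\sum_{\ell=1}^L\rho(m+d\ell)\e(\ell\xi).
$$

\begin{lemma}\label{lem:local}
For $q\le x$, uniformly over $\xi\in\R$, we have
$$
\frac1q\sum_{m\bmod q}|P(m,\xi)|^2\le x^{o(1)}\Bigl(\frac DL+\frac{D^2}{q^{1/2}}+\frac{D\gcd(d,q)^{1/2}}{q^{1/2}}\Bigr).
$$
\end{lemma}

\begin{proof}
Let $\Gamma(t)=q^{-1}\sum_{m\bmod q}\rho(m)\rho(m+t)$. We apply Lemma~\ref{lem:K} and~\eqref{eq:gcd}, treating the terms $h\ne h'$ and $h=h'$ separately, to obtain
$$
\Gamma(t)\ll\frac1q\sum_{0<|h|,|h'|\le D}|K(ah,ah',t;q)|\le x^{o(1)}\,\frac{D^2+D\gcd(t,q)^{1/2}}{q^{1/2}}.
$$
The mean square in question is at most $L^{-1}\sum_{|\ell|<L}|\Gamma(d\ell)|$. The term $\ell=0$ contributes at most $x^{o(1)}(D^2q^{-1/2}+D/L)$. For the other terms we use $\gcd(d\ell,q)\le\gcd(d,q)\gcd(\ell,q)$ and~\eqref{eq:gcd} again.
\end{proof}

For a positive integer $s$ we define the union of arcs
$$
\fM(s)=\{\theta\in\R/\Z:~\langle\theta-b/s\rangle\le1/M\ \text{for some }b\in\Z\}.
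$$
The essential feature of the next bound is that its first term does not grow with $V$.

\begin{lemma}\label{lem:arcs}
Let $f$ be given by~\eqref{eq:f} with $q\le x$. Let $V\ge1$, let $d$ be a positive integer with $8dV^2\le M$, and put $\mathfrak U=\bigcup_{v\le V}\fM(dv)$. Then
$$
\sum_{\theta\in\mathfrak U}|\widehat f(\theta)|^2\ll 1+x^{o(1)}V^4\Bigl(\frac{qd}{MN}+\frac{q^{3/2}}{N^2}+\frac{q^{1/2}\gcd(d,q)^{1/2}}{N}\Bigr).
$$
\end{lemma}

\begin{proof}
Take $L=\lfloor M/(8d)\rfloor$. Let $\Xi\subseteq\R/\Z$ be the set of fractions with denominator at most $V$. It is $V^{-2}$-spaced and has at most $V^2$ elements. Define
$$
F(m,\xi)=\frac1L\sum_{\ell=1}^Lf(m+d\ell)\e(-\ell\xi),\qquad Y(m)=\sum_{\xi\in\Xi}|F(m,\xi)|^2 .
$$
If $\theta\in\mathfrak U$, then $\langle d\theta-\xi\rangle\le d/M\le1/(8L)$ for some $\xi\in\Xi$. The Parseval identity therefore gives
\begin{equation}\label{eq:Pars}
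\frac1q\sum_{m\bmod q}Y(m)=\sum_\theta|\widehat f(\theta)|^2\sum_{\xi\in\Xi}\Bigl|\frac1L\sum_{\ell=1}^L\e(\ell(d\theta-\xi))\Bigr|^2\ge\frac12\sum_{\theta\in\mathfrak U}|\widehat f(\theta)|^2 .
\end{equation}

Now fix $m$ and put
$$
T(\ell)=\sum_{\xi\in\Xi}F(m,\xi)\e(\ell\xi),\qquad \Pi(m)=\Bigl(\sum_{\xi,\xi'\in\Xi}|P(m,\xi-\xi')|^2\Bigr)^{1/2}.
$$
Then $Y(m)=L^{-1}\sum_{\ell=1}^L f(m+d\ell)\overline{T(\ell)}$. By~\eqref{eq:major} and the Cauchy inequality,
$$
Y(m)^2\le\Bigl(\frac1L\sum_{\ell=1}^L\nu(m+d\ell)\Bigr)\Bigl(\frac1L\sum_{\ell=1}^L\nu(m+d\ell)|T(\ell)|^2\Bigr).
$$
The first factor is $\widehat w(0)+P(m,0)\ll1+\Pi(m)$. The second equals
$$
\frac{\widehat w(0)}L\sum_{\ell=1}^L|T(\ell)|^2+\sum_{\xi,\xi'\in\Xi}F(m,\xi)\overline{F(m,\xi')}P(m,\xi-\xi').
$$
Since $V^2\ll L$, the first term here is $O(Y(m))$ by the dual form of the classical large sieve~\cite[Theorem~7.7]{IwKo}. The second is at most $Y(m)\Pi(m)$ in absolute value, by the Cauchy inequality. Hence
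$$
Y(m)\ll1+\Pi(m)^2.
$$
We insert this in~\eqref{eq:Pars} and apply Lemma~\ref{lem:local} to each of the at most $V^4$ terms of $\Pi(m)^2$. As $D=q/N$ and $L\gg M/d$, this gives the stated bound.
\end{proof}

\subsection{Mean values of character sums}
The first bound below follows from Cochrane and Shi~\cite[Theorem~1]{CoSh}.

\begin{lemma}\label{lem:fourth}
For $q\le x$ and any set $I$ of at most $L$ consecutive integers,
$$
\sum_{\substack{\chi\bmod q\\ \chi\ne\chi_0}}\Bigl|\sum_{n\in I}\chi(n)\Bigr|^4\le x^{o(1)}qL^2 .
$$
\end{lemma}

The second is a case of the mean value theorem of Vaughan, see~\cite[Chapter~28]{Dav}. We put
$$
\psi^*(\chi)=\max_{u\le2x}\Bigl|\sum_{n\le u}\Lambda(n)\chi(n)\Bigr|.
$$

\begin{lemma}\label{lem:Vau}
For $C\le x^{1/6}$ we have
$$
\sum_{r\le C}\ \sum_{\substack{\chi\bmod r\\ \chi\text{ primitive}}}\psi^*(\chi)\ll x\cL^4 .
$$
\end{lemma}

\section{Proof of Theorem~\ref{thm:bil}}

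\subsection{Preliminaries}
By symmetry we may assume that $M\ge N$. Then~\eqref{eq:range} gives
\begin{equation}\label{eq:M}
M\ge Rx^{\varepsilon/2}.
\end{equation}
In particular $x^\varepsilon\le \#\cS\le R\le x$, so that $\#\cS=R^\kappa$ with $\varepsilon\le\kappa\le1$. We set
$$
V=Cx^\delta\le x^{\varepsilon/50}.
$$

For each $q\in\cS$ choose $a_q$ at which the maximum in the theorem is attained, and let $f_q$ be the function~\eqref{eq:f} with $a=a_q$. Then
$$
f_q=\sum_{\chi\bmod q}\lambda_\chi\chi,\qquad \lambda_\chi=\frac{q\,\overline\chi(a_q)}{N\varphi(q)}\sum_{n\le N}\beta(n)\chi(n).
$$
Let $g_q$ be the part of this sum with $\cond\chi>C$, so that
\begin{equation}\label{eq:Eg}
qE_C(\alpha*\beta;q,a_q)=N\sum_{m\le M}\alpha(m)g_q(m).
\end{equation}
For $\mathfrak A\subseteq\R/\Z$ we put
$$
\mu_q(\mathfrak A)=\sum_{\theta\in\mathfrak A}|\widehat g_q(\theta)|^2 .
$$
We record two properties of this measure. The first is
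\begin{equation}\label{eq:zero}
\mu_q(\fM(r))=0,\qquad r\le C.
\end{equation}
Indeed $qr<M$, so a point $\theta\in q^{-1}\Z/\Z$ of $\fM(r)$ is itself a fraction with denominator $r$. Its reduced denominator $r_0$ divides $q$ and is at most $C$. If $\cond\chi>C$, there is a unit $u\equiv1\pmod{r_0}$ with $\chi(u)\ne1$. The substitution $m\mapsto um$ then shows that $\widehat\chi(\theta)=0$.

The second is that for every positive integer $d\le R$,
\begin{equation}\label{eq:union}
\mu_q\Bigl(\bigcup_{v\le V}\fM(dv)\Bigr)\le x^{o(1)}\Bigl(1+\frac{V^4R^{1/2}\gcd(d,q)^{1/2}}N\Bigr).
\end{equation}
With $f_q$ in place of $g_q$ this follows from Lemma~\ref{lem:arcs}. The lemma applies by~\eqref{eq:M}, and the terms $qd/(MN)$ and $q^{3/2}/N^2$ are at most $x^{-\varepsilon}$ by~\eqref{eq:range}. For the difference $f_q-g_q$ we apply the multiplicative large sieve~\cite[Theorem~7.13]{IwKo} to the restriction of $\beta$ to the integers coprime to $q$. Since $C^2\le N$, it gives
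$$
\sum_\theta|\widehat f_q(\theta)-\widehat g_q(\theta)|^2=\frac{\varphi(q)}q\sum_{\cond\chi\le C}|\lambda_\chi|^2\le\frac{q}{\varphi(q)}\cdot\frac{N+C^2}{N}\le x^{o(1)}.
$$
This proves~\eqref{eq:union}.

\subsection{A key result}
We now use the multiplicative structure of $\cS$.

\begin{lemma}\label{lem:key}
For every $q\in\cS$ we have
$$
\sum_{s\in\cS}\mu_q(\fM(s))\le x^{-7\delta+o(1)}\,\#\cS .
$$
\end{lemma}

\begin{proof}
For $r\in\cS$, let $\fM^*(r)$ be the set of points of $\fM(r)$ which lie in no $\fM(r')$ with $r'\in\cG$ a proper divisor of $r$. Then $\fM(s)$ is covered by the sets $\fM^*(r)$ with $r\in\cG$ and $r\mid s$. By~\eqref{eq:zero},
\begin{equation}\label{eq:primitive}
\sum_{s\in\cS}\mu_q(\fM(s))\le\sum_{\substack{r\in\cS\\ r>C}}G(R/r)\,\mu_q(\fM^*(r)).
\end{equation}

For a fixed $d\in\cS$, the sets $\fM^*(dv)$ with $v\in\cG(V)$ and $dv\le R$ are pairwise disjoint. To see this, suppose that $\theta\in\fM(dv)\cap\fM(dv')$ with $v\ne v'$. The two fractions approximating $\theta$ are at distance at most $2/M$, which is less than $1/(dvv')$ by~\eqref{eq:M}. They therefore coincide, and so $\theta\in\fM(d\gcd(v,v'))$. The integer $d\gcd(v,v')$ belongs to $\cG$ and is a proper divisor of $dv$ or of $dv'$. Hence $\theta\notin\fM^*(dv)\cap\fM^*(dv')$.

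The generators of $\cG$ are at most $x^\delta$, so each $r$ in~\eqref{eq:primitive} can be written as $r=dv$ with $d,v\in\cG$ and $C<v\le V$. We then have $G(R/r)\le G(R/(Cd))$. Grouping the terms according to $d$, and using the disjointness together with~\eqref{eq:union}, we obtain
$$
\sum_{s\in\cS}\mu_q(\fM(s))\le x^{o(1)}\sum_{d\in\cS}G\Bigl(\frac R{Cd}\Bigr)\Bigl(1+\frac{V^4R^{1/2}\gcd(d,q)^{1/2}}N\Bigr).
$$
The integer $e=\gcd(d,q)$ belongs to $\cG$ and takes at most $\tau(q)$ values. By~\eqref{eq:conv}, the right hand side is at most
$$
x^{o(1)}\Bigl(G(R/C)+\frac{V^4R^{1/2}}N\max_{1\le e\le R}e^{1/2}G(R/e)\Bigr).
$$

We estimate both terms by Lemma~\ref{lem:growth}. Since $C^\kappa\ge C^\varepsilon=x^{10\delta}$,
$$
G(R/C)\le x^{3\delta}C^{-\kappa}\,\#\cS\le x^{-7\delta}\,\#\cS.
$$
Also $e^{1/2}(R/e)^\kappa$ is monotonic in $e$, and so is at most $\#\cS+R^{1/2}$ for $1\le e\le R$. By~\eqref{eq:range}, the second term is therefore at most
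$$
x^{3\delta}V^4\Bigl(\frac{R^{1/2}}N+\frac R{N\,\#\cS}\Bigr)\#\cS\le2x^{3\delta+2\varepsilon/25-\varepsilon}\,\#\cS\le x^{-7\delta}\,\#\cS .
$$
This proves the lemma.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:bil}}
Let $\Sigma$ be the sum in the theorem. By~\eqref{eq:Eg}, there are complex numbers $c_q$ with $|c_q|=1$ such that
$$
\Sigma=N\sum_{m\le M}\alpha(m)\sum_{q\in\cS}c_qg_q(m).
$$
As in the dispersion method of Linnik, we remove $\alpha$ by the Cauchy inequality:
$$
\Sigma^2\le MN^2\sum_{m\in\Z}w(m/M)\Bigl|\sum_{q\in\cS}c_qg_q(m)\Bigr|^2 .
$$
By Poisson summation, the sum $\sum_mw(m/M)\e(m\xi)$ is $O(M)$ and vanishes unless $\langle\xi\rangle\le1/M$. Hence
$$
\Sigma^2\ll M^2N^2\sum_{q,s\in\cS}\ \sum_{\langle\theta-\theta'\rangle\le1/M}|\widehat g_q(\theta)||\widehat g_s(\theta')|,
$$
where $\theta\in q^{-1}\Z/\Z$ and $\theta'\in s^{-1}\Z/\Z$. Since $M>2R$, in the inner sum each of $\theta$ and $\theta'$ determines the other. Moreover $\theta\in\fM(s)$ and $\theta'\in\fM(q)$. Thus the inner sum is at most $\mu_q(\fM(s))+\mu_s(\fM(q))$, and Lemma~\ref{lem:key} yields
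$$
\Sigma^2\le x^{-7\delta+o(1)}(MN\,\#\cS)^2 .
$$
The theorem follows.

\section{Proof of Theorem~\ref{thm:BV} and its corollaries}

\subsection{Preliminaries}
The hypotheses become weaker as $\varepsilon$ decreases, so we assume that $\varepsilon\le1/100$. We apply Theorem~\ref{thm:bil} with $\varepsilon/2$ in place of $\varepsilon$, and accordingly we set
$$
\delta=\varepsilon^2/4000,\qquad C=x^{\varepsilon/200},\qquad Z=x^{\varepsilon/10}.
$$
Let $\omega$ be a smooth non-increasing function on $[0,\infty)$ which equals $1$ on $[0,1]$, vanishes beyond $1+1/Z$, and satisfies $\omega^{(i)}\ll Z^i$ for $i\le4$. Put $\Lambda_\omega(n)=\Lambda(n)\omega(n/x)$.

Replacing the sharp cut-off in $E(x,q,a)$ by $\omega(n/x)$ costs $O(x\cL/(qZ))$. We expand in characters, replace each character of conductor at most $C$ by the primitive character inducing it, and use the prime number theorem for the principal one. As $q/\varphi(q)\ll\cL$, this gives
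\begin{equation}\label{eq:split}
q|E(x,q,a)|\ll q|E_C(\Lambda_\omega;q,a)|+\cL\sum_{\substack{r\mid q\\1<r\le C}}\ \sum_{\substack{\chi\bmod r\\ \chi\text{ primitive}}}\psi^*(\chi)+\frac{x}{\cL^{A}}.
\end{equation}
By~\eqref{eq:div}, the sum of the middle term over $q\in\cS$ is at most
$$
\cL^{1+1/\varepsilon}\,\#\cS\sum_{1<r\le C}r^{-\varepsilon}\sum_{\substack{\chi\bmod r\\ \chi\text{ primitive}}}\psi^*(\chi).
$$
Let $B=(A+5+1/\varepsilon)/\varepsilon$. We use the Siegel--Walfisz theorem for $r\le\cL^B$ and Lemma~\ref{lem:Vau} for $r>\cL^B$, and find that this is $O(x\cL^{-A}\#\cS)$.

It remains to show that
\begin{equation}\label{eq:large}
\sum_{q\in\cS}q\max_{\gcd(a,q)=1}|E_C(\Lambda_\omega;q,a)|\le x^{1-\delta+o(1)}\,\#\cS .
\end{equation}
The condition~\eqref{eq:div} plays no further part.

\subsection{Application of Heath-Brown's decomposition}
Let $\mu$ be the M\"obius function. For $n\le2x$, the identity of Heath-Brown~\cite{HB} reads
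$$
\Lambda(n)=\sum_{i=1}^5(-1)^{i-1}\binom5i\sum_{\substack{m_1\cdots m_in_1\cdots n_i=n\\ m_1,\ldots,m_i\le(2x)^{1/5}}}\mu(m_1)\cdots\mu(m_i)\log n_1 .
$$
We split all variables dyadically. Then $\Lambda_\omega(n)$ is a linear combination, with bounded coefficients, of $O(\cL^{10})$ functions $\gamma(n)\omega(n/x)$, where $\gamma=\gamma_1*\cdots*\gamma_{10}$ and the following hold:
\begin{itemize}
\item $\gamma_i$ is supported on $(L_i/2,L_i]$ and is $O(\cL)$;
\item $L_1\ge\cdots\ge L_{10}\ge1$ and $X=L_1\cdots L_{10}\ll x$;
\item if $L_i>4x^{1/5}$, then $\gamma_i(n)$ is identically $1$ or identically $\log n$ on $(L_i/2,L_i]$.
\end{itemize}

Let $\widetilde\omega(s)=\int_0^\infty\omega(u)u^{s-1}du$. On the line $\operatorname{Re}s=1/\cL$, integration by parts gives $\widetilde\omega(s)\ll|s|^{-1}\min\{1,Z^3|s|^{-3}\}$. Hence, integrating along this line,
$$
\int|\widetilde\omega(s)||ds|\ll\cL\mand\int(1+|s|)^2|\widetilde\omega(s)||ds|\ll Z^2 .
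$$
Write $\gamma^{(s)}(n)=\gamma(n)n^{-s}$. By Mellin inversion, \eqref{eq:large} follows once we prove that on this line
\begin{equation}\label{eq:goal}
\sum_{q\in\cS}q\max_{\gcd(a,q)=1}|E_C(\gamma^{(s)};q,a)|\le x^{1+o(1)}\bigl(x^{-\delta}+(1+|s|)^2x^{-\varepsilon}\bigr)\#\cS .
\end{equation}

If $X\le x/Z$, we estimate trivially the sum over the progression and the at most $C^2$ characters which have been removed. This gives
$$
q|E_C(\gamma^{(s)};q,a)|\le x^{o(1)}(q+C^2X),
$$
which suffices. From now on $X>x/Z$.

\subsection{Conclusion of the proof of Theorem~\ref{thm:BV}}
We distinguish two cases, as in~\cite{Bak1,BMS}.

\medskip\noindent\textbf{Case 1.} \emph{Some subproduct $M$ of $L_1,\ldots,L_{10}$ lies in $[X^{2/5},X^{3/5}]$.}

Put $N=X/M$. Then $\gamma^{(s)}=\alpha*\beta$, where $\alpha$ and $\beta$ are bounded by $x^{o(1)}$ and supported on $[1,M]$ and $[1,N]$. By~\eqref{eq:size} we have $MN>x^{1-\varepsilon/10}\ge x^{\varepsilon}R^2$ and
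$$
\min\{M,N\}\ge x^{2/5-\varepsilon/25}\ge x^{\varepsilon/2}\max\{R^{3/4},R/\#\cS\}.
$$
So Theorem~\ref{thm:bil} applies and gives~\eqref{eq:goal}.

\medskip\noindent\textbf{Case 2.} \emph{There is no such subproduct.}

In this case $L_1L_2>X^{3/5}$. For otherwise $L_1L_2<X^{2/5}$, so that $L_i<X^{1/5}$ for $i\ge2$, and the first product $L_1\cdots L_i$ to reach $X^{2/5}$ is at most $X^{3/5}$. It follows that
$$
L_1>X^{3/10}>4x^{1/5}\mand L_0=L_3\cdots L_{10}\ll x^{2/5}.
$$

Fix $q\in\cS$ and put $H=x^{1/2-\varepsilon}$, so that $H\ge\max\{q,x^{2/5}\}$. Let
$$
W_i(\chi)=\sum_n\gamma_i(n)\chi(n)n^{-s},\qquad W_0=W_3\cdots W_{10}.
$$
For $i=1,2$ we have
$$
\sum_{\chi\ne\chi_0}|W_i(\chi)|^4\le x^{o(1)}(1+|s|)^4HL_i^2 .
$$
If $L_i>4x^{1/5}$, this follows from Lemma~\ref{lem:fourth} by partial summation and the Minkowski inequality. Otherwise $W_i^2$ has length $O(x^{2/5})$, and it follows from the orthogonality of characters. Orthogonality also gives $\sum_\chi|W_0(\chi)|^2\le x^{o(1)}HL_0$. By the H\"older inequality,
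\begin{align*}
q|E_C(\gamma^{(s)};q,a)|&\le\frac q{\varphi(q)}\sum_{\chi\ne\chi_0}|W_0(\chi)W_1(\chi)W_2(\chi)|\\
&\le x^{o(1)}(1+|s|)^2HX^{1/2}\le(1+|s|)^2x^{1-\varepsilon+o(1)} .
\end{align*}
This gives~\eqref{eq:goal} and completes the proof of Theorem~\ref{thm:BV}.

\subsection{Proofs of the corollaries}
For Corollary~\ref{cor:powers}, take $R=x^\vartheta$. The inequality $\vartheta<\Phi(k)$ says that $\vartheta<1/2$ and $\vartheta-2/5<\vartheta/k$. We can therefore fix $\varepsilon$ with
$$
0<\varepsilon<\min\{1/2-\vartheta,\ \vartheta/k,\ \vartheta/k-\vartheta+2/5\}.
$$
Let $\eta$ be the number $\delta$ of Theorem~\ref{thm:BV}, and let $\cG$ be generated by the powers $p^k$ of the primes $p\le Q^\eta$. The number of $Q^\eta$-smooth integers up to $Q$ is asymptotic to a positive multiple of $Q$, see~\cite{HiTe}. Thus $\#\cS\gg Q$ and~\eqref{eq:size} holds. The condition $r\mid j^k$ forces $j$ to be a multiple of a certain integer $g\ge r^{1/k}$, which gives~\eqref{eq:div}. So Theorem~\ref{thm:BV} applies.

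For Corollary~\ref{cor:shifted}, we use Corollary~\ref{cor:powers} with some $\vartheta'\in(\vartheta,\Phi(k))$ and $x=Q^{k/\vartheta'}$. There are $\gg Q$ integers $j\in(Q/2,Q]$ which are $Q^\eta$-smooth. For all but $o(Q)$ of them, the sum of $\Lambda(n)$ over $n\le x$ in each reduced class modulo $q=j^k$ is at least $x/(2q)$. Higher prime powers contribute only $O(x^{1/2})$. Hence each such class contains a prime $p\le x\le q^{1/\vartheta}$, once $Q$ is large. The class of $1$ gives the last assertion.

For Corollary~\ref{cor:smooth}, let $\Psi(z,y)$ count the $y$-smooth integers up to $z$, and take $R=x^\vartheta$ and $y=\cL^K$. Then $\Psi(R,y)=R^{1-1/K+o(1)}$, see~\cite{HiTe}. Since $1-1/K\ge1/5$, the condition~\eqref{eq:size} holds for small $\varepsilon$. By de la Bret\`eche and Tenenbaum~\cite[Th\'eor\`eme~2.4]{BrTe}, uniformly for $r\ge1$,
$$
\Psi(R/r,y)\ll r^{-\sigma}\Psi(R,y),
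$$
where $\sigma=1-1/K+o(1)$ is the saddle point attached to $R$ and $y$. This gives~\eqref{eq:div}.

\section{Comments}\label{sec:comm}

We first check that the term $R/\#\cS$ in~\eqref{eq:range} cannot be lowered. Let $\cS$ be as in Theorem~\ref{thm:bil}, and suppose that $R\le M\le x$ and $x^\varepsilon\le N\le x^{-\varepsilon}R/\#\cS$. By Lemma~\ref{lem:growth}, almost all $q\in\cS$ exceed $Rx^{-\varepsilon/2}$. Let $\beta=1$ on $[1,N]$, and let $\alpha$ be the indicator of the $m\le M$ which satisfy $mn\equiv1\pmod q$ for some such $q$ and some $n\le N$. There are $O(Mx^{-\varepsilon/2})$ such $m$, so the characters of conductor at most $C$ make a negligible contribution. On the other hand, every solution of the congruence is counted. Hence $q|E_C(\alpha*\beta;q,1)|\gg MN/\cL$ for almost all $q\in\cS$, and there is no power saving.

The bound~\eqref{eq:large} saves a power of $x$ and does not use~\eqref{eq:div}. The recent preprint~\cite{OAI} asserts that no Dirichlet $L$-function vanishes in the half-plane $\operatorname{Re}s>7/8$. This gives $\psi^*(\chi)\le x^{7/8+o(1)}$ in~\eqref{eq:split}, and a power saving in the prime number theorem. With it one can drop~\eqref{eq:div} from Theorem~\ref{thm:BV} and replace $\cL^{A}$ by a small power of $x$. None of the results stated above depends on~\cite{OAI}.

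Finally, the smoothness of the moduli is essential in Lemma~\ref{lem:key}, where the denominators are collected into groups $dv$ with $d$ fixed and $v$ small. The $k$th power of a large prime lies in no such group. For this reason the argument does not give level $1/2$ for the set of all cubes, nor for the Piatetski-Shapiro moduli of~\cite{BMS}.

\end{document}
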